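\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\nc}{\newcommand}
\renewcommand{\u}{{\mathbf u}}
\renewcommand{\b}{{\mathbf b}}
\renewcommand{\O}{{\mathcal O}}
\nc{\C}{{\mathcal C}}
\nc{\R}{{\mathcal R}}
\nc{\F}{{\mathcal F}}
\nc{\N}{{\mathcal N}}
\nc{\Ver}{{\mathcal V}}
\nc{\g}{{\mathfrak g}}
\nc{\n}{{\mathfrak n}}
\nc{\sH}{{\mathsf H}}
\nc{\sS}{{\mathsf S}}
\nc{\sT}{{\mathsf T}}
\nc{\sV}{{\mathsf V}}
\nc{\ad}{{\mathbf{ad}}}
\nc{\id}{\operatorname{id}}
\nc{\Fr}{\operatorname{Fr}}
\nc{\Hom}{\operatorname{Hom}}
\nc{\ext}{\operatorname{Ext}}
\nc{\tor}{\operatorname{Tor}}
\nc{\hgt}{\operatorname{ht}}
\nc{\bul}{^{\bullet}}
\nc{\map}{\longrightarrow}
\nc{\la}{\langle}
\nc{\ra}{\rangle}
\nc{\Lemma}{{\bf Lemma:\ }}
\nc{\Theorem}{{\bf Theorem:\ }}
\nc{\Cor}{{\bf Corollary:\ }}
\nc{\Def}{{\bf Definition:\ }}
\nc{\Rem}{{\bf Remark:\ }}
\nc{\Prop}{{\bf Proposition:\ }}
\nc{\dok}{\par\smallskip\noindent{\bf Proof.\ }}

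\title[Semiinfinite homology and conformal blocks]{Semiinfinite homology of
quantum groups and conformal blocks of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Semiinfinite homology of the finite quantum group $\u$ at a $p$-th root of
unity was defined by S.~Arkhipov in [Ar1]. For weights
$\lambda_1,\ldots,\lambda_n$ in the first alcove, Theorem 5.3 of that paper
embeds the conformal blocks of genus zero into it:
$$
\la L_{\lambda_1},\ldots,L_{\lambda_n}\ra\hookrightarrow
\tor^{\C}_{\frac\infty2+0}
(k,L_{\lambda_1}\otimes\ldots\otimes L_{\lambda_n}\otimes L_{(p-1)2\rho}).
\leqno(*)
$$
The target is the intersection cohomology of a configuration space on
$\mathbf P^1$, and the inclusion is strict in general. For a curve of genus
$g$ one has to insert $g$ copies of the adjoint representation $\ad$ of $\u$
(see [BFS]). The proof of $(*)$ uses that conformal blocks form the trivial
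direct summand of a tilting module. It does not carry over to positive genus.
In fact the literal analogue of $(*)$ is false for $\mathfrak{sl}_2$ in genus
one, if it is required to respect the mapping class group (see~\ref{example}).

\subsection{}\label{intro}
We find the form of $(*)$ that holds in every genus and for arbitrary modules.
We show that the inclusion splits, and that it becomes an equality after one
cohomology class of $\u$ is inverted.

Let $\Gamma$ be the pure mapping class group of a surface of genus $g$ with $n$
framed points and one boundary circle. Let $M_1,\ldots,M_n$ be finite
dimensional modules over the big quantum group $U$. Lyubashenko [Ly2] defined a
projective action of $\Gamma$ by automorphisms of the module
$$
M=\ad^{\otimes g}\otimes M_1\otimes\ldots\otimes M_n,
$$
so $\Gamma$ acts on semiinfinite homology with coefficients in $M$. It also
acts on the conformal blocks $\la M_1,\ldots,M_n\ra_g$, defined
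in~\ref{blocks}. For simple modules from the first alcove these are the
Reshetikhin--Turaev representations.

Let $m_1,\ldots,m_r$ be the exponents of $\g$, and let $H_1$ be the first
homology of the closed surface of genus $g$. Put
$$
\Lambda_g=\bigotimes_{i=1}^r\bigotimes_{j=1}^{m_i}\Lambda\bul H_1,
\qquad d=m_1^2+\ldots+m_r^2,
$$
where $\Lambda^aH_1$ in the factor $(i,j)$ has degree $(a-g)(2j-1)$. The
conditions on $p$ are listed under Notation.

\smallskip\noindent
\Theorem (i) The graded projective representation
$\la M_1,\ldots,M_n\ra_g\otimes\Lambda_g$ of $\Gamma$ is a direct summand of
$\tor^{\C}_{\frac\infty2-\bullet}(k,M\otimes L_{(p-1)2\rho})$.

(ii) In particular, for $\lambda_1,\ldots,\lambda_n$ in the first alcove,
$\la L_{\lambda_1},\ldots,L_{\lambda_n}\ra_g$ is a $\Gamma$-equivariant direct
summand of
$$
\tor^{\C}_{\frac\infty2\pm gd}(k,\ad^{\otimes g}\otimes L_{\lambda_1}\otimes
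\ldots\otimes L_{\lambda_n}\otimes L_{(p-1)2\rho}).
$$

(iii) Let $\sT_*$ be semiinfinite homology summed over all twists by $pY$, and
let $y$ be the cohomology class of $\u$ chosen in~\ref{y}. Then
$$
\sT_*(M\otimes L_{(p-1)2\rho})[y^{-1}]\cong
\la M_1,\ldots,M_n\ra_g\otimes\Lambda_g\otimes\sT_*(L_{(p-1)2\rho})[y^{-1}].
$$
The last factor is nonzero and $\Gamma$ acts on it trivially.

\subsection{}
Arkhipov [Ar2] and Bezrukavnikov and Positselski [BP] related semiinfinite
cohomology to local cohomology on the nilpotent cone. Our localization is
suggested by their work, although we do not use their theorems. The relation of
conformal blocks to factorizable sheaves is treated in [BFS] in terms of
subquotients. In genus zero there are also descriptions by Hodge theory, see
[Be], [BFM].

Kerler [K1] found the product of the genus one blocks with a two dimensional
representation inside the center of $\u(\mathfrak{sl}_2)$. The expectation of a
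similar factorization in higher genus is also due to him, see [K2]. Its
numerical counterpart is the relation between the Hennings and the
Reshetikhin--Turaev invariants of closed 3-manifolds ([CKS], [CDGS]). For $g=1$
and $n=0$ the size of our answer agrees with the Hochschild cohomology computed
in [BL]. We know of no earlier proof of the factorization for mapping class
groups in all genera, or of the splitting in (i) and (ii).

The functor $\sV$ used below is a form of the ``generic direct summands'' of
Gruber [Gr]. The group $Z$ in~\ref{B} plays the part of the principal
centralizer in Ginzburg's description [Gi] of the cohomology of the affine
Grassmannian.

\subsection{}
Section 2 lists the known facts that we need. In Section 3 we prove that the
derived conformal blocks of any complex of $U$-modules split off its
semiinfinite homology functorially. In Section 4 we compute the image of the
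Hopf algebra $\ad$ in the Verlinde category. Section 5 combines the two results.

Two questions remain open here. We do not treat roots of unity of even order.
We also do not compare Lyubashenko's action with the monodromy of the geometric
local systems of [BFS], so we make no claim about the geometric origin of
conformal blocks.

\section*{Notation}
\begin{itemize}
\item $k$ is the field of complex numbers.
\item $\g=\n^-\oplus\mathfrak h\oplus\n^+$ is a simple Lie algebra, $G$ is its
adjoint group, $\N$ is the nilpotent cone, and $h$ is the Coxeter number.
\item $X\supset Y$ are the weight and the root lattices, $\rho$ is the half sum
of positive roots, and $\hgt$ is the height, extended linearly to $X$.
\item $p>h$ is an odd integer, prime to $3$ in type $G_2$, and $\zeta$ is a
primitive $p$-th root of unity. In Sections 4 and 5 and in Theorem~\ref{intro}
we also assume that $p$ is prime to $|X/Y|$.
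\item $W_p=W\ltimes pY$ is the affine Weyl group, with length function $l$ and
the dot action on $X$. For $\lambda=w\cdot0$ we put
$\varepsilon(\lambda)=l(w)\bmod2$.
\item $\Delta$ is the set of weights in the open first alcove.
\end{itemize}

\section{Quantum groups at roots of unity}

\subsection{}
Let $U$ be Lusztig's quantum group at $\zeta$. Let
$\u=\u^-\otimes\u^0\otimes\u^+$ be the finite quantum group, with $K_i^p=1$, and
let $\b^\pm$ be its Borel subalgebras. As in [Ar1], $\C$ is the category of
$X$-graded $\u$-modules; we take them finite dimensional. Let $\R$ be the
category of finite dimensional $U$-modules of type 1, and let $\R_Y\subset\R$
consist of the modules with weights in $Y$. These are ribbon categories.
Frobenius pullback is denoted by $V\mapsto V^{\Fr}$.

Let $L_\lambda\in\C$ be the simple module and
$Z_\lambda=\u\otimes_{\b^+}k_\lambda$ the Verma module of highest weight
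$\lambda$. For $\gamma\in Y$ the module $k_{p\gamma}=L_{p\gamma}$ is one
dimensional. By the linkage principle $\C$ and $\R$ decompose according to
$W_p$-orbits.

The dual module twisted by the Chevalley involution is denoted by $M^\vee$. This
duality on $\C$ and $\R$ preserves weights, tensor products and simple modules.
The module $Z_\lambda^\vee$ is free over $\u^+$. The space
$\ext\bul_\C(Z_\lambda,Z^\vee_\mu)$ is $k$ in degree $0$ if $\lambda=\mu$, and
is zero otherwise. For all this see [APW], [AJS].

\subsubsection{}\label{parity}
\Theorem (see [CPS]; [AJS], \S18) For $\lambda,\mu\in W_p\cdot0$ one has
$\ext^i_\C(L_\mu,Z_\lambda^\vee)=0$ unless
$i\equiv\varepsilon(\lambda)+\varepsilon(\mu)\pmod 2$. \qed

This is the parity form of Lusztig's character formula, which holds under our
conditions on $p$ (see [ABG]).

\subsection{}
For a graded cohomological functor $\sS$ on $D^b(\C)$ put
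$$
\sS_*(M)=\bigoplus_{\gamma\in Y}\sS(M\otimes k_{-p\gamma}).
$$
This space is graded by degree and by the weight $\gamma$. For
$\sS=\ext\bul_\C(k,\cdot)$ we denote it by $\sH(M)$, and we put $A=\sH(k)$. An
element $a\in A$ acts on $\sS_*(M)$ through the morphism $a\otimes\id_M$.

\subsubsection{}\label{GK}
\Theorem (see [GK]) (i) $A=k[\N]$, with linear functions in degree $2$. For
$M\in D^b(\R)$ the graded $A$-module $\sH(M)$ is naturally $G$-equivariant.

(ii) For $\lambda\in W_p\cdot0$ the $A$-module $\sH(Z_\lambda)$ is isomorphic to
$k[\n^+]$. Its generator has degree congruent to
$\dim\n^++\varepsilon(\lambda)$ modulo $2$. \qed

Part (ii) is the computation of $H\bul(\u^+,k)$ in [GK], Theorem 2.5. Indeed,
$Z_\lambda$ is coinduced from the $\b^+$-module $k_{\lambda-(p-1)2\rho}$, so
that
$$
\ext\bul_\C(k,Z_\lambda)=H\bul(\u^+,k)_{(p-1)2\rho-\lambda}.\leqno(1)
$$

\subsection{}
The indecomposable tilting modules in $\R$ are the modules $L_\lambda$,
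$\lambda\in\Delta$, and the negligible ones, whose sums form a tensor ideal
(see [A]). The quotient of the category of tilting modules by the negligible
morphisms is a semisimple ribbon category $\widetilde\Ver$. Its simple objects
are the $L_\lambda$, $\lambda\in\Delta$.

The category $D^b(\R)$ is equivalent to the bounded homotopy category of tilting
modules. Projecting a tilting complex to $\widetilde\Ver$ and taking cohomology
gives a cohomological functor
$$
\sV:\ D^b(\R)\map\{\text{graded objects of }\widetilde\Ver\}.
$$
It preserves tensor products, twists and braidings, with the Koszul sign rule in
the target. We identify graded multiples of the unit object with graded vector
spaces.

\subsubsection{}
\Def The derived conformal blocks of $M\in D^b(\R)$ are the graded space
$\la M\ra=\Hom(k,\sV M)$.

For $M=L_{\lambda_1}\otimes\ldots\otimes L_{\lambda_n}$ with $\lambda_i\in\Delta$
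this is the left hand side of $(*)$. Composition of morphisms $k\to T\to k$, for
$T$ tilting, gives a natural isomorphism $\la M^\vee\ra=\la M\ra^*$.

\subsubsection{}\label{support}
\Theorem (see [Os], [B]) If $T$ is a negligible tilting module, then $\sH(T)$
vanishes on the regular orbit $\N^{\rm reg}\subset\N$. \qed

\subsection{}\label{y}
Let $e\in\n^+$ be the sum of the simple root vectors. Fix $y\in A$, homogeneous
in degree and in weight, which vanishes on $\N\setminus\N^{\rm reg}$ and has
$y(e)\ne0$. It exists because the ideal of $\N\setminus\N^{\rm reg}$ is
bihomogeneous. The subscript $y$ denotes localization.

\section{Conformal blocks as a direct summand of $\tor^\C_{\frac\infty2+\bullet}$}

\subsection{}
Let $P\to k$ be the restricted bar resolution of $k$ relative to $\b^+$, and put
$I=P^\vee$. The terms of $P$ are filtered by Verma modules, and the terms of $I$
are free over $\u^+$. The weights of $P^{-j}$ and $I^j$ have height at most $-j$.
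The tensor product of a Verma module and a $\u^+$-free module is projective, so
each $P^{-a}\otimes I^b$ is projective. For a bounded complex $M$ over $\C$ set
$$
\sT(M)=H\bul\Hom_\C(k,M\otimes P\otimes I).
$$
By the bound on weights, the complex on the right has finite total dimension.

On projective modules the two-sided integral of $\u$ identifies coinvariants with
invariants. Hence by [Ar1], 5.1.3,
$$
\sT^i(M)=\tor^\C_{\frac\infty2-i}(k,M).
$$
The same identification, together with $(P\otimes I)^\vee\cong P\otimes I$, gives
a natural isomorphism $\sT(M^\vee)\cong\sT(M)^*$.

\subsubsection{}\label{T}
\Lemma (i) $\sT$ is a cohomological functor on $D^b(\C)$.

(ii) $\sT(M)=0$ if all weights of $H\bul(M)$ have negative height.

(iii) There is a natural map $\sT(M)\to\ext\bul_\C(k,M)$. It is bijective if $M$
is a module filtered by Verma modules.
\dok
The functors $\Hom_\C(k,\cdot\otimes P^{-a}\otimes I^b)$ are exact, which gives
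(i). It is then enough to check (ii) for a module, and in that case the complex
is zero.

The map in (iii) is induced by $P\to k$ and by the quasiisomorphism
$M\to M\otimes I$. Let $M$ be filtered by Verma modules. Then $M\otimes I$ is a
resolution of $M$ by projective, hence injective, modules. The functors
$\Hom_\C(k,M\otimes\cdot\otimes I^b)$ are exact, so $P$ can be replaced by $k$.
\qed

\subsection{}
For the rest of this section $L=L_\mu$ with $\mu\in W_p\cdot0$. This includes
$\mu=(p-1)2\rho$.

\subsubsection{}\label{approx}
\Lemma For every integer $m$ there is a distinguished triangle $L'\to L\to L''$
in $D^b(\C)$ with the following properties. The weights of $H\bul(L'')$ have
height less than $m$. The object $L'$ is an iterated extension of objects
$Z_\lambda[i]$ with $\lambda\in W_p\cdot0$ and
$i\equiv\varepsilon(\lambda)+\varepsilon(\mu)$.
\dok
Call a complex $M$ in the block of $W_p\cdot0$ \emph{good} if
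$\Hom(M,Z_\lambda^\vee[i])=0$ unless
$i\equiv\varepsilon(\lambda)+\varepsilon(\mu)$. By~\ref{parity}, $L$ is good.

Let $M\neq0$ be good. Let $\lambda$ be a weight of $H\bul(M)$ of maximal height,
and put $C=H\bul(M)_\lambda$. Then $\lambda\in W_p\cdot0$, and maximality gives
$$
\ext\bul(Z_\lambda,M)=C,\qquad\ext\bul(M,Z^\vee_\lambda)=C^*.
$$
So $C$ lies in degrees of the required parity. Let $M_1$ be the cone of
$C\otimes Z_\lambda\to M$. The space $\ext\bul(M_1,Z_\eta^\vee)$ vanishes for
$\eta=\lambda$ and equals $\ext\bul(M,Z_\eta^\vee)$ otherwise, so $M_1$ is good.
The weight $\lambda$ does not occur in $H\bul(M_1)$, and all new weights have
smaller height. After finitely many such steps we obtain $L''$, and the octahedral
axiom describes $L'$. \qed

\subsubsection{}\label{free}
\Prop (i) Multiplication by $y$ is injective on $\sT_*(L)$.

(ii) $\sT_*(L_\lambda\otimes L)=0$ for $\lambda\in\Delta$, $\lambda\ne0$.

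(iii) (cf.\ [Ar1], 5.3.1) $\sT(L_{(p-1)2\rho})=k$, placed in degree $0$.
\dok
By \ref{T}(ii), in any finite set of weights we may replace $L$ by the object $L'$
of~\ref{approx}, with $m\ll0$.

(i) By \ref{T}(iii) and \ref{GK}(ii), each piece $Z_\lambda[i]$ of $L'$ contributes
a copy of $k[\n^+]$, in degrees congruent to $\dim\n^++\varepsilon(\mu)$. This
parity is the same for all pieces, so the connecting maps vanish. Thus
$\sT_*(L')$ is filtered by copies of $k[\n^+]$. The restriction of $y$ to $\n^+$ is
nonzero, so $y$ is injective on each copy.

(ii) For $\eta\in W_p\cdot0$ the module $L_\lambda\otimes Z_\eta$ is filtered by
Verma modules. Hence the weight components of $\sT_*(L_\lambda\otimes Z_\eta)$ are
the spaces $\ext\bul_\C(L_\lambda^*\otimes k_{p\gamma},Z_\eta)$. They vanish by
linkage.

(iii) The first piece of $L'$ is $Z_\mu$, and the others have highest weights of
smaller height. By (1), the first contributes $k$ and the others contribute
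nothing. \qed

\subsection{}\label{local}
\Prop Let $\sS$ be a $k$-linear graded cohomological functor on $D^b(\C)$ with
$\sS_*(L_\lambda)=0$ for all nonzero $\lambda\in\Delta$. Then there is a bigraded
isomorphism
$$
\sS_*(M)_y\cong\la M\ra\otimes\sS_*(k)_y,
$$
where $\la M\ra$ has weight zero. It is natural in $M\in D^b(\R)$, compatible with
shifts, and equal to the identity for $M=k$.
\dok
\emph{Step 1: the fibre at $e$.} The group $\widetilde G=G\times k^\times$ acts on
$A$ and on $\sH(M)$, the second factor through the degree. The stabilizer of $e$ is
$G_e\rtimes D$. Here $G_e$ is a commutative unipotent group, and $D$ is a one
dimensional torus which projects isomorphically onto $k^\times$.

Let $F(M)$ be the fibre of $\sH(M)$ at $e$, graded by $D$. Taking the fibre is
exact on equivariant sheaves over an orbit, so $F$ is a cohomological functor. We
have $F(k)=k$. On all other indecomposable tilting modules $F$ vanishes, by linkage
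and by~\ref{support}.

Therefore, for $T$ tilting, the natural map $\Hom_U(k,T)\to F(T)$ identifies $F(T)$
with $\la T\ra$, placed in degree $0$. For a bounded complex of tilting modules the
spectral sequence of the stupid filtration has a single row. It gives a natural
isomorphism $F(M)=\la M\ra$.

\emph{Step 2: trivialization.} The map $\widetilde G/D\to\N^{\rm reg}$ is an
equivariant bundle of affine spaces. The pullback of $\sH(M)$ along it is the
homogeneous bundle attached to the $D$-module $F(M)$. This module extends to
$\widetilde G$ through $\widetilde G\to k^\times$, so the pullback is canonically
trivial.

The open set $\{y\ne0\}\subset\N^{\rm reg}$ is affine and is stable under a maximal
torus of $\widetilde G$. The sections of $\widetilde G/D$ over it form a nonempty
affine space with a rational action of this torus, so one of them is invariant.
This section, chosen once, gives natural bigraded isomorphisms
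$$
\sH(M)_y\cong\la M\ra\otimes A_y.\leqno(2)
$$

\emph{Step 3: comparison.} Applying $\sS$ to morphisms $k_{p\gamma}\to M[i]$ and to
their twists defines a natural map
$$
\sH(M)_y\otimes_{A_y}\sS_*(k)_y\map\sS_*(M)_y.
$$
By (2) its source is the cohomological functor $\la M\ra\otimes\sS_*(k)_y$. So it
suffices to prove that the map is bijective for indecomposable tilting modules.

For $M=k$ this is clear. For $M=L_\lambda$ with $\lambda\in\Delta$ nonzero, both
sides vanish. Let $M$ be negligible. Then so is $M\otimes M^*$, and
by~\ref{support} some power $y^m$ kills the coevaluation in $\sH(M\otimes M^*)$.
This means that $y^m\otimes\id_M=0$, so again both sides vanish. \qed

\subsection{}\label{split}
\Theorem (i) On $D^b(\R)$ the graded functor $M\mapsto\la M\ra\otimes\sT(L)$ is a
direct summand of the functor $M\mapsto\sT(M\otimes L)$. In particular there is a
natural and naturally split inclusion
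$$
\varphi_M:\ \la M\ra\hookrightarrow
\tor^\C_{\frac\infty2-\bullet}(k,M\otimes L_{(p-1)2\rho}).
$$
(ii) There is a natural isomorphism
$\sT_*(M\otimes L)_y\cong\la M\ra\otimes\sT_*(L)_y$.
\dok
By \ref{free}(ii), Proposition~\ref{local} applies to $\sS(M)=\sT(M\otimes L)$. This
proves (ii).

Let $C$ be the weight zero component of $\sT_*(L)_y$. Localization gives a natural
map $\sT(M\otimes L)\to\la M\ra\otimes C$. By \ref{free}(i) the map $\sT(L)\to C$ is
injective. Choose a graded linear retraction for it. We obtain a natural map
$$
\psi_M:\ \sT(M\otimes L)\map\la M\ra\otimes\sT(L),\qquad\psi_k=\id.
$$
The duality $\vee$ fixes $L$, and it turns $\sT$ and $\la\cdot\ra$ into their duals.
So the transpose of $\psi_{M^\vee}$ is a natural map
$$
\varphi_M:\ \la M\ra\otimes\sT(L)\map\sT(M\otimes L).
$$
It is bijective for $M=k$, and we normalize it by $\varphi_k=\id$.

Now $\psi\varphi$ is an endomorphism of the cohomological functor
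$\la\cdot\ra\otimes\sT(L)$, compatible with shifts. It is the identity on $k$, and
the functor vanishes on the other indecomposable tilting modules. By the five lemma
$\psi\varphi$ is an automorphism. \qed

\subsubsection{}
\Cor For $M=L_{\lambda_1}\otimes\ldots\otimes L_{\lambda_n}$ with
$\lambda_i\in\Delta$, the map $\varphi_M$ is the inclusion $(*)$. The classes killed
by a power of $y$ form a complement to its image.
\dok
Write $M=k^{\oplus m}\oplus M'$, where $M'$ has no trivial summand. By naturality
$\varphi_M$ is induced by the inclusion of $k^{\oplus m}$. The contribution of this
summand has no $y$-torsion by \ref{free}(i). The contribution of $M'$ is torsion by
\ref{split}(ii). \qed

\section{The adjoint representation in the Verlinde category}

From now on $p$ is prime to $|X/Y|$. In the formulas for the braiding and the twist
we read the scalar product of two weights modulo $p$. Then $\u$ is a factorizable
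ribbon Hopf algebra and restriction from $\R$ is a ribbon functor (see [Ly2], [Ne]).
The braiding of $V^{\Fr}$ with any module is the flip.

Let $\Ver\subset\widetilde\Ver$ be the subcategory with simple objects $L_\lambda$,
$\lambda\in\Delta\cap Y$. It is modular, since up to a scalar its $S$-matrix is the
Fourier transform on $W$-skew functions on $X/pX$ (see [Le]).

\subsection{}\label{coend}
We recall the properties of the coend $\F=\int^MM^*\otimes M$ of a ribbon category,
possibly an ind-object (see [Ly1]; [BV], \S8). It is a Hopf algebra in that category,
with product $m$, coproduct $\partial$ and antipode $S$. It has a natural coaction
$\delta_M:M\to M\otimes\F$, a Hopf pairing $\omega$ and a functional $\theta$. Denote
the braiding by $c$.

(a) The double braiding of $M$ and $M'$ is obtained by contracting $\delta_M$ and
$\delta_{M'}$ with $\omega$. The twist of $M$ is $(\id\otimes\theta)\delta_M$.
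Moreover $\theta m=(\theta\otimes\omega\otimes\theta)(\partial\otimes\partial)$.

(b) $\delta_\F$ is the adjoint coaction
$(\id\otimes m)(c\otimes\id)(S\otimes\id\otimes\id)(\partial\otimes\id)\partial$.

(c) The products $m$ and $mc$ differ by an automorphism of $\F\otimes\F$. It is
obtained by applying $\partial$ to one factor and $\delta_\F$ to the other, and then
contracting the two new factors with $\omega$.

For a finite modular category $\omega$ is nondegenerate.

\subsubsection{}
We use three coends: $\F_0=\bigoplus_{\lambda\in\Delta\cap Y}L_\lambda^*\otimes
L_\lambda$ for $\Ver$, the algebra of matrix coefficients $\O$ for $\R_Y$, and
$\ad=\u^*$ for the category of $\u$-modules. The Drinfeld map identifies the last one
with the adjoint representation.

Let $\nabla(\lambda)$ be the dual Weyl modules. As a $U$-module $\O$ has an increasing
filtration with quotients $\nabla(-w_0\lambda)\otimes\nabla(\lambda)$, one for each
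dominant $\lambda\in Y$. The algebra $\O$ is flat over its central Hopf subalgebra
$k[G]^{\Fr}$, and
$$
\ad=\O\otimes_{k[G]}k
$$
(see [APW], [DL], [AG]).

Hence $\ad$ is a Hopf algebra in $\R_Y$. The maps $\omega$, $\theta$ and $\delta_M$,
$M\in\R$, are $U$-linear. So is the integral $k\to\ad$, because the integrals form an
invertible subobject and $k$ is the only invertible object of $\R$.

We extend $\sV$ to bounded complexes of locally finite $U$-modules by taking the direct
limit over finite dimensional subcomplexes. It remains monoidal and cohomological.

\subsection{}\label{weyl}
\Lemma (i) Let $\lambda\in\Delta$ and let $w\cdot\lambda$ be dominant. Then
$\sV\nabla(w\cdot\lambda)$ is $L_\lambda$, placed in degree $-l(w)$. On singular
blocks $\sV$ vanishes.

(ii) The tensor functor $V\mapsto\sV(V^{\Fr})$ on $G$-modules is isomorphic to the
forgetful functor, with the grading in which a vector of weight $\gamma$ has degree
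$2\hgt\gamma$.
\dok
(i) All tilting modules in a singular block are negligible, so $\sV$ vanishes there.
As $\sV$ is monoidal, it also vanishes on the image of each wall crossing functor
$\Theta_s$. Now use induction on $l(w)$ and the exact sequences
$$
0\map\nabla(w\cdot\lambda)\map\Theta_s\nabla(w\cdot\lambda)\map
\nabla(ws\cdot\lambda)\map0,\qquad l(ws)>l(w).
$$

(ii) The object $\sV(V^{\Fr})$ has trivial double braiding with all objects of the
modular category $\Ver$, so it is a graded vector space. Its high exterior powers
vanish, so it is even. Thus we have a fibre functor. It is isomorphic to the forgetful
one, graded by some dominant cocharacter $\chi$.

The simple submodule of $\nabla(w\cdot0)$ is its socle, and by strong linkage the other
composition factors correspond to elements of smaller length. By induction and (i), the
lowest degree occurring in $\sV$ of this simple module is $-l(w)$. For dominant
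$\gamma\in Y$ the simple module with highest weight $p\gamma$ is $V_\gamma^{\Fr}$, and
the corresponding length is $2\hgt\gamma$. Hence $\chi=2\hgt$. \qed

\subsection{}
Let $\F$ be $\O$ or $\ad$, and let $E=\sV\F$. This is a graded Hopf algebra in $\Ver$,
and the identities of~\ref{coend} hold in it. We keep the same letters for its structure
maps.

The maps $\sV\delta_T$, for $T$ tilting, form a natural monoidal coaction of $E$ on
$\Ver$. So they define a Hopf morphism $\iota:\F_0\to E$ which preserves $\omega$ and
$\theta$. Since $\omega$ is nondegenerate on $\F_0$, the formula
$$
\omega\circ(\pi\otimes\id)=\omega\circ(\id\otimes\iota)
$$
defines a Hopf morphism $\pi:E\to\F_0$ with $\pi\iota=\id$.

Let $M$ be a locally finite module with weights in $Y$. By \ref{coend}(a) and the
nondegeneracy of $\omega$ on $\F_0$, the map $(\id\otimes\pi)\sV\delta_M$ is the canonical
coaction of $\F_0$ on $\sV M$. In particular,
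$$
(\id\otimes\pi)\sV\delta_M\ \text{ is trivial on }\ \la M\ra\subset\sV M.\leqno(3)
$$

\subsubsection{}\label{product}
\Lemma Suppose that

($\alpha$) as a graded object $E\cong\F_0\otimes C$, where $C$ is a graded vector space
with finite dimensional components;

($\beta$) contracting $\sV\delta_\F$ with $\omega$, on either side, gives the same result
as contracting $(\id\otimes\iota\pi)\sV\delta_\F$.

\noindent
Let $E'\subset E$ be the subalgebra of right coinvariants of $\pi$. Then $E'$ is a
commutative Hopf algebra in graded vector spaces, $E'\cong C$ as a graded space, and
$E=\F_0\otimes E'$ as a Hopf algebra.
\dok
By the Hopf module theorem (see [Ly1]), multiplication $E'\otimes\F_0\to E$ is an
isomorphism. The class $[\F_0]=\sum[L_\lambda^*][L_\lambda]$ acts on the Grothendieck
group of $\Ver$ by a positive definite operator. So it can be cancelled, and ($\alpha$)
gives $E'\cong C$. The same holds for the left coinvariants ${}'E$.

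Thus (3) applies to $E'$. By ($\beta$) the automorphism in \ref{coend}(c) is the identity
when $\delta_\F$ is applied to $E'$. Hence $E'$ is central.

By \ref{coend}(b) and right coinvariance, the restriction of
$(\id\otimes\pi)\sV\delta_\F$ to $E'$ equals $c\,(S\pi\otimes\id)\partial$. By (3) this map
is trivial. Since $c$ and $S$ are invertible, $E'\subset{}'E$, and therefore $E'={}'E$. One
always has $\partial E'\subset E\otimes E'$ and $\partial({}'E)\subset{}'E\otimes E$. So
$E'$ is a central subbialgebra, and the multiplication isomorphism is an isomorphism of
bialgebras. Being a retract of $E$, the bialgebra $E'$ has an antipode. \qed

\subsubsection{}\label{B}
\Prop $\sV\O=\F_0\otimes k[Z]$ as a Hopf algebra, where $Z$ is a unipotent group and
$k[Z]$ is a polynomial ring on generators of degrees $-2m_1,\ldots,-2m_r$. The inclusion
$k[G]^{\Fr}\subset\O$ induces a homomorphism $Z\to G$.
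\dok
Apply \ref{weyl}(i) to the filtration of $\O$. A regular weight $w\cdot\lambda$
contributes $L_\lambda^*\otimes L_\lambda$ in degree $-2l(w)$, and singular weights
contribute nothing. All these degrees are even, so the connecting maps vanish. By Bott's
formula for the number of dominant alcoves of given length, ($\alpha$) holds and $C$ has
Poincar\'e series
$$
\prod_{i=1}^r(1-t^{-2m_i})^{-1}.
$$
So $\sV\O$ lies in nonpositive degrees, and its component of degree zero is
$\iota(\F_0)$. As $\omega$ has degree zero, it factors through $\iota\pi\otimes\iota\pi$.
This gives ($\beta$).

By~\ref{product}, $E'$ is a connected, evenly graded, commutative Hopf algebra with the
above Poincar\'e series. Hence it is a polynomial ring on generators of the stated
degrees, and its spectrum $Z$ is unipotent.

By \ref{weyl}(ii), $\sV(k[G]^{\Fr})$ is the Hopf algebra $k[G]$. The pairing $\omega$ is
trivial on $k[G]^{\Fr}\otimes\O$, so the composite of $k[G]\to\sV\O$ with $\pi$ is trivial.
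Hence the image of $k[G]$ lies in $E'$. \qed

\subsection{}\label{adjoint}
\Theorem Let $Q$ be a graded symplectic space which is a sum of hyperbolic planes $Q_{ij}$,
$1\le i\le r$, $1\le j\le m_i$, with $Q_{ij}$ placed in degrees $\pm(2j-1)$. Then
$$
\sV(\ad)\cong\F_0\otimes\Lambda(Q)
$$
as a graded Hopf algebra, with $Q$ primitive. The pairing $\omega$ and the functional
$\theta$ are the products of their restrictions to the two factors, and $\omega$ restricts
to the symplectic form on $Q$. For every $M\in\R$ the coaction of $\Lambda(Q)$ on $\sV M$ is
trivial.
\dok
\emph{Step 1: a Koszul resolution.} Choose a $G$-equivariant map $\phi:G\to\g$ with
$\phi(1)=0$ which is \'etale at $1$. The point $1$ and the rest of $\phi^{-1}(0)$ are
disjoint closed invariant sets. So there is an invariant function $f$ equal to $1$ on the
first and to $0$ on the second.

The Koszul complex $\Lambda\bul\g^*\otimes k[G]_f$ of $\phi$ is then an equivariant
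resolution of $k$. By flatness
$$
K=(\Lambda\bul\g^*)^{\Fr}\otimes\O_f
$$
is a resolution of $\ad$. It is a differential graded algebra in locally finite
$U$-modules.

\emph{Step 2: the spectral sequence.} The filtration by the subcomplexes $K^{\ge-j}$ gives a
spectral sequence converging to $\sV(\ad)$. By \ref{weyl}(ii) its first term is the Koszul
complex $\Lambda\bul\g^*\otimes(\sV\O)_f$. Let $Z_0$ be the kernel of $Z\to G$, and let
$\mathfrak z$ be the Lie algebra of the image. The group $Z$ is flat over its image, which
is smooth. So by~\ref{B} the second term is the algebra
$$
\F_0\otimes\tor_\bullet^{k[G]}(k[Z],k)=
\F_0\otimes k[Z_0]\otimes\Lambda\bul(\g/\mathfrak z)^*.\leqno(4)
$$
It is generated by the columns $0$ and $-1$.

A cycle of the first differential in the column $-1$ lifts to $\sV(K^{\ge-1})$. Apply the
monoidal functor $\sV$ to the multiplication
$K^0\otimes(K^{\ge-1})^{\otimes j}\to K^{\ge-j}$. We see that a product of $j$ such cycles
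with an element of the column $0$ lifts to $\sV(K^{\ge-j})$. Hence all later differentials
vanish, and $\sV(\ad)$ is isomorphic to (4) as a graded object.

\emph{Step 3: the degrees.} The object $\sV(\ad)$ has finite length, so $Z_0$ is finite.
Being unipotent, it is trivial. Thus $k[G]\to k[Z]$ is surjective.

Under the principal grading $\g^*$ is a sum of $r$ strings with degrees
$-2m_i,-2m_i+2,\ldots,2m_i$. By~\ref{B} its quotient $\mathfrak z^*$ has degrees $-2m_i$.
Taking the column $-1$ into account, $(\g/\mathfrak z)^*$ enters (4) in degrees
$\pm1,\pm3,\ldots,\pm(2m_i-1)$. So ($\alpha$) holds for $\ad$, with Poincar\'e polynomial
$$
\prod_{i=1}^r\prod_{j=1}^{m_i}(1+t^{2j-1})(1+t^{1-2j}).\leqno(5)
$$

The map $\sV\O\to\sV(\ad)$ kills the augmentation ideal of $k[G]$, and therefore that of
$k[Z]$. So its image is $\iota(\F_0)$. It follows that for $M\in\R_Y$ the coaction of
$\sV(\ad)$ on $\sV M$ takes values in $\sV M\otimes\iota(\F_0)$. For $M=\ad$ this gives
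($\beta$).

\emph{Step 4: the Hopf algebra.} By~\ref{product}, $\sV(\ad)=\F_0\otimes E'$, where $E'$ is a
finite dimensional commutative graded Hopf algebra with Poincar\'e polynomial (5). By the
Cartier--Kostant theorem its dual is the smash product of the group algebra of a finite group
with an exterior algebra on odd primitive generators. The leading coefficient of (5) is $1$,
so the group is trivial. Thus $E'=\Lambda(Q)$, with $Q$ primitive and placed in odd degrees.

For reasons of degree $\theta$ vanishes on $Q$, and $\omega$ vanishes on $Q\otimes\F_0$ and on
$\F_0\otimes Q$. Since $\omega$ is a Hopf pairing, it is the product of its two restrictions.
It is nondegenerate on $\sV(\ad)$, hence on $Q$. The last formula of \ref{coend}(a) shows that
$\theta$ is a product as well, and that $\theta(qq')=\omega(q,q')$ for $q,q'\in Q$. So $\omega$
is skew on $Q$. The degrees of $Q$ therefore come in pairs $\pm a$, and (5) determines them.

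\emph{Step 5: the coaction.} For $M\in\R_Y$ the last claim was proved in Step 3. In general we
may assume that the weights of $M$ lie in one class modulo $Y$. Since $p$ is prime to $|X/Y|$,
there is a nonzero $\g$-module $V$ with $M\otimes V^{\Fr}\in\R_Y$. The coaction of $\ad$ on
$V^{\Fr}$ is trivial, and $\sV(V^{\Fr})\neq0$ because its dimension is $\dim V$. So the claim
for $M\otimes V^{\Fr}$ implies the claim for $M$. \qed

\section{Conformal blocks of genus $g$}

\subsection{}
Lyubashenko's action of $\Gamma$ on $\F^{\otimes g}\otimes M_1\otimes\ldots\otimes M_n$ is
given on generators by formulas which are the same for all modular categories (see [Ly2]). We
use only their shape. Each formula is a composite of tensor products of braidings, twists, the
Hopf operations of $\F$, the maps $\omega$, $\theta$ and $\delta$, and the integral.

For $\F=\ad$ and $M_i\in\R$ all these maps are $U$-linear. So $\Gamma$ acts projectively by
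automorphisms of the $U$-module $M=\ad^{\otimes g}\otimes M_1\otimes\ldots\otimes M_n$.

\subsubsection{}\label{blocks}
\Def The conformal blocks of genus $g$ are
$$
\la M_1,\ldots,M_n\ra_g=
\Hom(k,\F_0^{\otimes g}\otimes\sV M_1\otimes\ldots\otimes\sV M_n),
$$
with the action of $\Gamma$ given by Lyubashenko's formulas for $\F_0$.

For $M_i=L_{\lambda_i}$ with $\lambda_i\in\Delta\cap Y$ this is the Reshetikhin--Turaev
representation of the modular category $\Ver$. For $\mathfrak{sl}_2$ it is the one of the
$SO(3)$ theory. Other labels give nothing new: $\widetilde\Ver$ is the product of $\Ver$ and its
centralizer (see [M]), and $\F_0$ coacts through the first factor.

\subsubsection{}\label{kerler}
The same formulas can be applied to the Hopf superalgebra $\Lambda(Q_0)$, where $Q_0$ is an odd
symplectic plane, with trivial labels at the marked points. Here $\omega$ extends the symplectic
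form, and $\theta$ is determined by \ref{coend}(a).

Kerler [K2] proved that the resulting representation on $\Lambda(Q_0)^{\otimes g}$ is
$\Lambda\bul H_1$. Under his isomorphism $SL(Q_0)$ becomes the Lefschetz group. So
$\Lambda^aH_1$ is the subspace of weight $a-g$ for a maximal torus of $SL(Q_0)$.

\subsection{}\label{factor}
\Theorem As a graded projective representation of $\Gamma$,
$$
\la\ad^{\otimes g}\otimes M_1\otimes\ldots\otimes M_n\ra\cong
\la M_1,\ldots,M_n\ra_g\otimes\Lambda_g.
$$
\dok
The functor $\sV$ preserves tensor products, braidings and twists. So it takes Lyubashenko's
formulas for $\ad$ to the same formulas for $\sV(\ad)$. By~\ref{adjoint},
$$
\sV M=\left(\F_0^{\otimes g}\otimes\sV M_1\otimes\ldots\otimes\sV M_n\right)
\otimes\Lambda(Q)^{\otimes g},
$$
and each structure map is the product of the corresponding maps for the two factors.

This holds for the integral too. Its image is an integral of $\F_0\otimes\Lambda(Q)$, which is
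nonzero because the generators of $\Gamma$ act invertibly, and integrals are unique up to a
scalar.

Since $\Lambda(Q)$ is a graded vector space, it has trivial double braiding with every object.
Hence each generator of $\Gamma$ acts by the tensor product of its two actions. For the same
reason the action on $\Lambda(Q)^{\otimes g}$ is the product of the actions on the spaces
$\Lambda(Q_{ij})^{\otimes g}$. By~\ref{kerler} this product is $\Lambda_g$. \qed

\subsubsection{}
{\bf Proof of Theorem~\ref{intro}.} The maps of Theorem~\ref{split} are natural, so they commute
with all automorphisms of the $U$-module $M$. Thus (i) and (iii) follow from~\ref{split}
and~\ref{factor}. The last factor in (iii) is nonzero by~\ref{free}.

For labels in the first alcove the conformal blocks lie in degree $0$. Since
$\sum_{j\le m_i}(2j-1)=m_i^2$, the extreme components of $\Lambda_g$ have degrees $\pm gd$. They
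are one dimensional, and this gives (ii). \qed

\subsubsection{}
\Rem By Step 1 of~\ref{local}, Theorem~\ref{factor} also applies to ordinary cohomology. The
fibre of $H\bul(\u,M)$ at a regular nilpotent element is
$\la M_1,\ldots,M_n\ra_g\otimes\Lambda_g$, provided that the weights of $M$ lie in $Y$.

\subsection{}\label{example}
The shift of degree in Theorem~\ref{intro}(ii) cannot be removed. Let $\g=\mathfrak{sl}_2$,
identify $X$ with $\mathbf Z$, and put $L=L_{2p-2}$.

\subsubsection{}
\Prop For $g=1$ and $n=0$ the inclusion of Theorem~\ref{intro}(i) is bijective. Hence
$\tor^\C_{\frac\infty2+0}(k,\ad\otimes L)=\la\ \ra_1\otimes H_1$. This representation has no
subquotient isomorphic to $\la\ \ra_1$.
\dok
The weights of $\ad$ are at most $2p-2$. So $\ad$ lies in the triangulated category generated by
the tilting modules $T_\eta$ with $0\le\eta\le2p-2$, and it is enough to check that $\varphi$ is
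bijective on them. For $\eta\in\Delta$ this follows from~\ref{free}.

For $p-1\le\eta\le2p-2$ the module $T_\eta$ is projective in $\C$, with socle $L_{2p-2-\eta}$.
Since $L^*=L_{-2}$, Lemma \ref{T}(iii) gives
$$
\sT(T_\eta\otimes L)=\Hom_\C(L_{-2},T_\eta)=0.
$$
This proves the first claim.

The $p$-th powers of the two standard Dehn twists act on $\la\ \ra_1$ by scalars. On $H_1$ they
generate an irreducible group. So they do not act by scalars on any nonzero subquotient of
$\la\ \ra_1\otimes H_1$. \qed

\section*{References}
{\small\parindent=0pt

[A] H.~H.~Andersen. {\it Tensor products of quantized tilting modules.} Comm. Math. Phys.
{\bf 149} (1992).

[AJS] H.~H.~Andersen, J.~C.~Jantzen, W.~Soergel. {\it Representations of quantum groups at a
$p$-th root of unity and of semisimple groups in characteristic $p$: independence of $p$.}
Ast\'erisque {\bf 220} (1994).

[APW] H.~H.~Andersen, P.~Polo, K.~Wen. {\it Representations of quantum algebras.} Invent. Math.
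{\bf 104} (1991).

[Ar1] S.~Arkhipov. {\it Semiinfinite cohomology of quantum groups.} arXiv:q-alg/9601026.

[Ar2] S.~Arkhipov. {\it A proof of Feigin's conjecture.} arXiv:q-alg/9712010.

[ABG] S.~Arkhipov, R.~Bezrukavnikov, V.~Ginzburg. {\it Quantum groups, the loop Grassmannian, and
the Springer resolution.} J. Amer. Math. Soc. {\bf 17} (2004).

[AG] S.~Arkhipov, D.~Gaitsgory. {\it Another realization of the category of modules over the
small quantum group.} Adv. Math. {\bf 173} (2003).

[Be] P.~Belkale. {\it Unitarity of the KZ/Hitchin connection on conformal blocks in genus 0 for
arbitrary Lie algebras.} J. Math. Pures Appl. {\bf 98} (2012).

[BFM] P.~Belkale, N.~Fakhruddin, S.~Mukhopadhyay. {\it Motivic factorization of KZ local systems
and deformations of representation and fusion rings.} Preprint (2023).

[B] R.~Bezrukavnikov. {\it Cohomology of tilting modules over quantum groups and $t$-structures on
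derived categories of coherent sheaves.} Invent. Math. {\bf 166} (2006).

[BFS] R.~Bezrukavnikov, M.~Finkelberg, V.~Schechtman. {\it Factorizable sheaves and quantum
groups.} Lecture Notes in Math. {\bf 1691} (1998).

[BL] R.~Bezrukavnikov, A.~Lachowska. {\it The small quantum group and the Springer resolution.}
arXiv:math/0609819.

[BP] R.~Bezrukavnikov, L.~Positselski. {\it On semi-infinite cohomology of finite dimensional
graded algebras.} arXiv:0803.3252.

[BV] A.~Brugui\`eres, A.~Virelizier. {\it Quantum double of Hopf monads and categorical centers.}
Trans. Amer. Math. Soc. {\bf 364} (2012).

[CKS] Q.~Chen, S.~Kuppum, P.~Srinivasan. {\it On the relation between the WRT invariant and the
Hennings invariant.} Math. Proc. Cambridge Philos. Soc. {\bf 146} (2009).

[CDGS] W.~Cheong, A.~Doser, M.~Gray, S.~Sawin. {\it Relationship of the Hennings and Chern--Simons
invariants for higher rank quantum groups.} Preprint (2017).

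[CPS] E.~Cline, B.~Parshall, L.~Scott. {\it Infinitesimal Kazhdan--Lusztig theories.} Contemp.
Math. {\bf 139} (1992).

[DL] C.~De Concini, V.~Lyubashenko. {\it Quantum function algebra at roots of 1.} Adv. Math.
{\bf 108} (1994).

[Gi] V.~Ginzburg. {\it Perverse sheaves on a loop group and Langlands' duality.}
arXiv:alg-geom/9511007.

[GK] V.~Ginzburg, S.~Kumar. {\it Cohomology of quantum groups at roots of unity.} Duke Math. J.
{\bf 69} (1993).

[Gr] J.~Gruber. {\it Generic direct summands of tensor products for simple algebraic groups and
quantum groups at roots of unity.} Thesis, EPFL (2022).

[K1] T.~Kerler. {\it Mapping class group actions on quantum doubles.} Comm. Math. Phys. {\bf 168}
(1995).

[K2] T.~Kerler. {\it Homology TQFT's and the Alexander--Reidemeister invariant of 3-manifolds via
Hopf algebras and skein theory.} Canad. J. Math. {\bf 55} (2003).

[Le] T.~T.~Q.~Le. {\it Quantum invariants of 3-manifolds: integrality, splitting, and perturbative
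expansion.} Topology Appl. {\bf 127} (2003).

[Ly1] V.~Lyubashenko. {\it Modular transformations for tensor categories.} J. Pure Appl. Algebra
{\bf 98} (1995).

[Ly2] V.~Lyubashenko. {\it Invariants of 3-manifolds and projective representations of mapping
class groups via quantum groups at roots of unity.} Comm. Math. Phys. {\bf 172} (1995).

[M] M.~M\"uger. {\it On the structure of modular categories.} Proc. London Math. Soc. {\bf 87}
(2003).

[Ne] C.~Negron. {\it Quantum Frobenius and modularity for quantum groups at arbitrary roots of 1.}
arXiv:2311.13797.

[Os] V.~Ostrik. {\it Support varieties for quantum groups.} Funct. Anal. Appl. {\bf 32} (1998).
\par}

\end{document}
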